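\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\BMO}{BMO}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dv}{div}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\AD}{\mathrm{AD}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\Mn}{\mathbb M^{n\times n}}
\newcommand{\Mnp}{\mathbb M^{n\times n}_+}
\newcommand{\Om}{\Omega}
\newcommand{\grad}{\nabla}
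\newcommand{\dd}{\,\mathrm d}
\newcommand{\T}{^{\mathrm T}}
\newcommand{\e}{_{\mathrm e}}
\newcommand{\E}{\mathcal E}
\newcommand{\sD}{\mathcal D}
\newcommand{\sS}{\mathcal S}
\newcommand{\sH}{\mathcal H}
\newcommand{\sK}{\mathcal K}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bA}{\mathbf A}\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}\newcommand{\bD}{\mathbf D}
\newcommand{\bE}{\mathbf E}\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}\newcommand{\bH}{\mathbf H}
\newcommand{\bI}{\mathbf I}\newcommand{\bK}{\mathbf K}
\newcommand{\bM}{\mathbf M}\newcommand{\bN}{\mathbf N}
\newcommand{\bO}{\mathbf O}\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}\newcommand{\bR}{\mathbf R}
\newcommand{\bS}{\mathbf S}\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}\newcommand{\bV}{\mathbf V}
\newcommand{\bX}{\mathbf X}\newcommand{\bZ}{\mathbf Z}
\newcommand{\ba}{\mathbf a}\newcommand{\bb}{\mathbf b}
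\newcommand{\bd}{\mathbf d}\newcommand{\bg}{\mathbf g}
\newcommand{\bs}{\mathbf s}\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}\newcommand{\bo}{\mathbf 0}

\begin{document}

\title[Uniqueness of Lipschitz Equilibria]
{Uniqueness of Lipschitz Equilibria in $\BMO$ Neighborhoods
of the Strain in Finite Elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Local uniqueness of equilibrium for a hyperelastic body is studied in
the space of strains. It is shown that a nondegenerate Lipschitz
equilibrium, with Jacobian bounded away from zero, is isolated among the
equilibria that obey the same bounds when strain differences are
measured in $\BMO\cap\,L^1$. The equilibrium need not be injective,
continuously differentiable, or stable. Incompressible materials, live
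loads, and the pure-traction problem are each treated. This improves a
theorem of D.~E.~Spector and S.~J.~Spector (Arch.\ Ration.\ Mech.\ Anal.\
\textbf{233}, 409--449, 2019) in the four directions that they left
open. The main new tool is a Geometric-Rigidity estimate in which the
identity is replaced by an arbitrary mapping of bounded length
distortion. Branch points are allowed, and the constant depends on the
mapping only through the bounds on its gradient and Jacobian.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The subject of this paper is the uniqueness of equilibrium for a
hyperelastic body $\overline\Om\subset\R^n$ among deformations
$\bu:\overline\Om\to\R^n$ whose right Cauchy-Green strain tensors,
\[
\bC_\bu:=(\grad\bu)\T\grad\bu,
\]
are close to one another. Two such deformations can differ, in places, by
a large rotation, so the implicit function theorem does not apply.
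John~\cite{Jo72} overcame this difficulty for the pure-displacement
problem with uniformly small strains.

Spector \& Spector~\cite[Theorem~7.2]{SS19} went on to treat large
strains and the mixed problem, for a compressible body under dead loads.
They assume that an equilibrium $\bu\e$ is a $C^1$ diffeomorphism of
$\overline\Om$ at which the second variation of the energy is uniformly
positive. They conclude that any other admissible $\bv$ for which
$\|\bC_\bv-\bC_{\bu\e}\|_\infty$ is small has greater energy and is not
an equilibrium. Four problems are left open in \cite[Section~1]{SS19}:
pure traction, incompressible bodies, live loads, and the removal of
injectivity. In a later paper~\cite{SS21} the same authors replaced
$L^\infty$ by $\BMO$, the space of functions of Bounded Mean Oscillation,
under sign conditions on the principal stresses. That paper is again
confined to compressible bodies, dead loads, and the displacement and
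mixed problems.

We shall work in the classes
\[
\Def_L(\Om):=\{\bu\in W^{1,\infty}(\Om;\R^n):\
|\grad\bu|\le L\text{ and }\det\grad\bu\ge1/L\ \text{a.e.}\}.
\]
Our main result, Theorem~\ref{thm:main}, contains
\cite[Theorem~7.2]{SS19} and improves it as follows.
\begin{enumerate}
\item The equilibrium may be any element of $\Def_L(\Om)$. It need not be
$C^1$, injective, or even locally injective.
\item The strain difference need only be small in $\BMO\cap\,L^1$,
whatever the sign of the stresses.
\item For uniqueness it suffices that the linearized problem be
nondegenerate. Unstable equilibria are therefore included.
\item Incompressible bodies, live loads, and the dead-load traction
problem are covered. For the traction problem of an incompressible body,
uniqueness requires an extra condition, which we show cannot be omitted.
\item The size of the neighborhood is uniform over all equilibria with
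given bounds and a given nondegeneracy constant.
\end{enumerate}
An example shows that $\BMO$ cannot be replaced by $L^p$ for any
$p<\infty$. We also obtain a form of John's theorem for the traction
problem: a generic small load admits at most $2^{n-1}$ equilibria with
small strains.

The proofs rest on the following estimate (Theorem~\ref{thm:rigid}).
Given $1<p<\infty$, $\bu\in\Def_L(\Om)$, and $\bv\in W^{1,p}(\Om;\R^n)$,
there is a rotation $\bR$ such that
\begin{equation}\label{eq:intro-rigid}
\|\grad\bv-\bR\grad\bu\|_p\le C(p,L,\Om)\,
\big\|\dist\big(\grad\bv,\SO(n)\grad\bu\big)\big\|_p.
\end{equation}
In \cite{Jo72,SS19} one shows that a difference of gradients is small in
$\BMO$ and then applies an interpolation inequality to it. This is not
available when $\grad\bu\e$ is discontinuous, since multiplication by a
bounded function does not preserve smallness in $\BMO$. Instead we apply
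the interpolation inequality to the strain difference, as is done in
\cite{SS21}, and transfer the result to the gradients by means of
\eqref{eq:intro-rigid} with $p=4$. When $\bw=\bv-\bu\e$ vanishes on part
of the boundary and the strain difference is small, the outcome is
\[
\|\grad\bw\|_4^2\le
C\,\|\bC_\bv-\bC_{\bu\e}\|_{\BMO\cap\,L^1}\|\grad\bw\|_2,
\]
which controls every remainder that arises from Taylor's theorem.

When $\bu$ is the identity, \eqref{eq:intro-rigid} is the
Geometric-Rigidity theorem of Friesecke, James, \& M\"uller~\cite{FJM02}.
Ciarlet \& Mardare~\cite{CM04,CM15} allowed $\bu\in C^1(\overline\Om)$
with positive Jacobian, with a constant that depends on $\bu$ (see, also,
Li \& Newell~\cite{LN26}). Neukamm \& Richter~\cite{NR24} allowed $\bu$
to be bi-Lipschitz, either on the whole domain or on each of finitely
many Lipschitz pieces; see, also, Engl, Plucinsky, \&
Tobasco~\cite{EPT26}. These results rely on a change of variables on
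finitely many sets where $\bu$ is injective. For mappings with branch
points, Lorent settled the case of equal strains~\cite{Lo13} and proved,
for planar quasiregular mappings, an interior estimate with a small power
of the strain difference on the right-hand side~\cite{Lo16}. His classes
are larger than ours. In return, \eqref{eq:intro-rigid} is linear, holds
up to the boundary, and is valid in every dimension.

A mapping in $\Def_L(\Om)$ may have a complicated branch set, so a finite
cover by sets of injectivity cannot be presumed. We use a compactness
argument to show that a bounded number of such sets covers all but a
small fraction of any given cube. The contribution of the uncovered part
is then absorbed with the help of the Fefferman-Stein inequality. The
same argument estimates the pressure in an incompressible body.

Some limitations remain. The equilibrium must be Lipschitz, our constants
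are not explicit, and we do not treat live loads in the pure-traction
problem. Although the deformed body may touch or overlap itself, contact
forces are not modeled.

In Section~\ref{sec:LG} we prove the local-to-global inequality just
described. In Section~\ref{sec:GR} we show that the boundary values of a
mapping in $\Def_L(\Om)$ cannot degenerate, and we deduce
\eqref{eq:intro-rigid}, a Korn inequality, and the pressure estimate.
Section~\ref{sec:NLE} contains the main theorem,
Section~\ref{sec:small} the results for small strains, and
Section~\ref{sec:ex} two examples.

\part*{Part I: Mappings of Bounded Length Distortion}

\section{From Local to Global Estimates}\label{sec:LG}

\subsection{Preliminaries}

Throughout, $\Om\subset\R^n$, $n\ge2$, is a bounded Lipschitz domain and
$Q$ is an open cube with faces parallel to the coordinate hyperplanes.
The norm of $L^p(U)$ is written $\|\cdot\|_{p,U}$ and the average of
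$\psi$ over $U$ is written $\av\psi_U$; we drop $U$ when $U=\Om$. The
space $\Mn$ of $n$ by $n$ matrices carries the inner product
$\bF:\bG=\operatorname{tr}(\bF\bG\T)$ and its norm, and $\Mnp$ consists
of the matrices with positive determinant. The letters $C$ and $c$ stand
for positive constants that may change from line to line and that depend
only on the quantities allowed in the statement being proved. We write
$C_\eta$ if there is a further dependence on $\eta$.

For $\psi\in L^1(\Om)$ and $s\ge1$ define
\begin{gather*}
M_s\psi(\bx):=\sup_{\bx\in Q\subset\Om}\av{|\psi|^s}_Q^{1/s},\qquad
\psi^\#(\bx):=\sup_{\bx\in Q\subset\Om}
\big\langle|\psi-\av\psi_Q|\big\rangle_Q,\\
\|\psi\|_*:=\|\psi^\#\|_\infty+|\av\psi|.
\end{gather*}
Thus $\|\cdot\|_*$ is the norm of $\BMO(\Om)\cap L^1(\Om)$ used in
\cite{SS19}, and $\|\psi\|_*\le3\|\psi\|_\infty$.

\begin{proposition}\label{prop:HA}
Let $1<s<p<\infty$. There is a constant $C=C(s,p,\Om)$ such that, for
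every $\psi\in L^1(\Om)$,
\begin{gather}
\|M_s\psi\|_p\le C\|\psi\|_p,\qquad
\|\psi-\av\psi\|_p\le C\|\psi^\#\|_p,\label{eq:FS}\\
\|\psi\|_4\le C\|\psi\|_*,\qquad
\|\psi\|_4^2\le C\|\psi\|_*\|\psi\|_2.\label{eq:interp}
\end{gather}
\end{proposition}

Here \eqref{eq:FS}$_1$ is the Hardy-Littlewood maximal theorem,
\eqref{eq:FS}$_2$ is the Fefferman-Stein inequality on a domain
\cite[Theorem~5.23]{DRS10}, and \eqref{eq:interp} is
\cite[Theorem~2.8]{SS19}. For matrix fields they are applied to each
component.

Fix $L>0$ and let
\[
\sK_L:=\{\bF\in\Mn:|\bF|\le L,\ \det\bF\ge1/L\}.
\]
This is a compact subset of $\Mnp$ that is invariant under rotations.
For a bounded domain $U$, let $\Def_L(U)$ be the set of (continuous)
$\bu\in W^{1,\infty}(U;\R^n)$ with $\grad\bu\in\sK_L$ a.e. These are the
mappings of bounded length distortion of Martio \&
V\"ais\"al\"a~\cite{MV88}. The Arzel\`a-Ascoli theorem and the weak
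continuity of minors yield the following fact.

\begin{lemma}\label{lem:compact}
If $U$ is a bounded Lipschitz domain, then
$\{\bu\in\Def_L(U):\av\bu_U=\bo\}$ is compact under uniform convergence.
Along a convergent sequence the cofactor matrices $\cof\grad\bu$ converge
weakly$^*$ in $L^\infty$.
\end{lemma}

Elements of $\Def_L(U)$ are nonconstant quasiregular mappings. We need
the following classical properties.

\begin{proposition}\label{prop:QR}
Let $U$ be a bounded domain and $\bu\in\Def_L(U)$.
\begin{enumerate}
\item The mapping $\bu$ is open and discrete.
\item The set of points that have a neighborhood on which $\bu$ is
injective is open, connected, and of full measure in $U$.
\item If $\bu$ is injective on a domain $V\subset U$, then its inverse
lies in $W^{1,n}_{\mathrm{loc}}(\bu(V);\R^n)$ and has gradient
$(\grad\bu)^{-1}\circ\bu^{-1}$ a.e.
\item If $B$ is a ball with $\overline B\subset U$, then, for
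a.e.~$\by\notin\bu(\partial B)$, the degree $\deg(\bu,B,\by)$ equals the
number of points in $B\cap\bu^{-1}(\by)$.
\end{enumerate}
\end{proposition}

Part (1) is Reshetnyak's theorem. For it, for the fact that the branch
set is a null set, and for (3), see \cite[Chapters~I and II]{Ri93}. The
connectedness in (2) holds because the branch set is relatively closed
and, by the Chernavski\u\i-V\"ais\"al\"a theorem~\cite{Va66}, has
topological dimension at most $n-2$. Part (4) is the degree formula for
Lipschitz mappings with positive Jacobian; see \cite[Chapter~5]{FG95}.

\subsection{Charts}

\begin{definition}
A \emph{chart} for $\bu\in\Def_L(U)$ is an open set $V\subset U$ that
$\bu$ maps bi-Lipschitz homeomorphically onto an open ball.
\end{definition}

We first show that charts survive a uniformly small perturbation.

\begin{lemma}\label{lem:stable}
Let $\bu\in\Def_L(U)$ be injective near $\bx\in U$. Then there are
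$\delta>0$ and a ball $B_\bx$ centered at $\bx$ such that every
$\tilde\bu\in\Def_L(U)$ with $\|\tilde\bu-\bu\|_{\infty,U}<\delta$ has a
chart that contains $B_\bx$.
\end{lemma}

\begin{proof}
Choose a ball $B$ centered at $\bx$ such that $\bu$ is injective on
$\overline B\subset U$, and set
$3\delta:=\dist(\bu(\bx),\bu(\partial B))>0$. The degree
$\deg(\bu,B,\cdot)$ is constant on $B(\bu(\bx),3\delta)$. This ball meets
the open set $\bu(B)$, so the constant is $1$ by
Proposition~\ref{prop:QR}(4). Homotopy invariance then gives
$\deg(\tilde\bu,B,\by)=1$ for all $\by\in B':=B(\bu(\bx),2\delta)$. In
particular, $\tilde\bu$ maps $V:=B\cap\tilde\bu^{-1}(B')$ onto $B'$.

If two points of $V$ had the same image then, since $\tilde\bu$ is open,
every point of some nonempty open subset of $B'$ would have two preimages
in $B$. This contradicts Proposition~\ref{prop:QR}(4). Thus
$\tilde\bu:V\to B'$ is a homeomorphism. It is Lipschitz because $B$ is
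convex. Its inverse has a bounded gradient, by
Proposition~\ref{prop:QR}(3), and is Lipschitz because $B'$ is convex.
Finally, $V$ contains $B_\bx:=B(\bx,\delta/L)$, since $\bu$ is
$L$-Lipschitz on $B$.
\end{proof}

\begin{lemma}\label{lem:cover}
For each $\eta\in(0,\frac12)$ there are $N\in\mathbb N$ and $\gamma>0$,
depending only on $\eta$, $L$, and $n$, with the following property. For
every cube $Q$ and every $\bu\in\Def_L(Q)$ there are charts
$V_1,\dots,V_m\subset Q$ for $\bu$, with $m\le N$, such that
\[
\Big|Q\setminus\bigcup_{i=1}^mV_i\Big|\le\eta|Q|,\qquad
\max_{j<i}|V_i\cap V_j|\ge\gamma|Q|\quad(2\le i\le m).
\]
\end{lemma}

\begin{proof}
The rescaling $\bx\mapsto r^{-1}\bu(\ba+r\bx)$ preserves $\Def_L$, so we
may suppose that $Q$ is the unit cube and $\av\bu_Q=\bo$. Fix such a
$\bu$. A connected open set is an increasing union of compact connected
sets. Hence, by Proposition~\ref{prop:QR}(2), there is a compact
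connected $K\subset Q$, with $|Q\setminus K|\le\eta$, near each point of
which $\bu$ is injective.

Cover $K$ by finitely many of the balls $B_\bx$, $\bx\in K$, of
Lemma~\ref{lem:stable}. Their union is connected, so they can be ordered
in such a way that each one after the first meets an earlier one. Let $N$
be their number and $\gamma$ the least measure of a nonempty intersection
of two of them. By Lemma~\ref{lem:stable}, the conclusion holds with
these $N$ and $\gamma$ for all $\tilde\bu\in\Def_L(Q)$ in a uniform
neighborhood of $\bu$. By Lemma~\ref{lem:compact}, finitely many such
neighborhoods cover the whole normalized class. Take the largest $N$ and
the smallest $\gamma$.
\end{proof}

\subsection{A Local-to-Global Inequality}

\begin{theorem}\label{thm:LG}
Let $1<s<p<\infty$, $\bu\in\Def_L(\Om)$, $f\in L^1(\Om)$, and
$g\in L^p(\Om)$. Suppose that for every chart $V$ for $\bu$ there is a
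constant $c_V$ such that
\begin{equation}\label{eq:local}
\|f-c_V\|_{s,V}\le\|g\|_{s,V}.
\end{equation}
Then $\|f-\av f\|_p\le C\|g\|_p$, where $C=C(s,p,L,\Om)$.
\end{theorem}

\begin{remark}
Patching constants across overlapping sets of injectivity is the method
of \cite{CM04}. The principle that it is enough to control the
oscillation on most of each cube goes back to John and to Str\"omberg;
see \cite{St79}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:LG}]
Truncation at the levels $\pm j$ is $1$-Lipschitz and so preserves
\eqref{eq:local}. By Fatou's lemma we may therefore assume that $f$ is
bounded. We may also assume that $\av f=0$.

Fix $\eta\in(0,\frac12)$ and a cube $Q\subset\Om$. Let $V_i$ be the
charts of Lemma~\ref{lem:cover}, $U$ their union, $c_i:=c_{V_i}$, and
$g_Q:=\av{|g|^s}_Q^{1/s}$. If $|V_i\cap V_j|\ge\gamma|Q|$, then
\eqref{eq:local} gives $|c_i-c_j|\le2\gamma^{-1/s}g_Q$. Hence
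$|c_i-c_1|\le2N\gamma^{-1/s}g_Q$ for every $i$. Summing over the charts
and using H\"older's inequality, we obtain
\[
\frac1{|Q|}\int_U|f-\av f_U|\dd\bx
\le\frac2{|Q|}\int_U|f-c_1|\dd\bx\le C_\eta\,g_Q.
\]
Since $|U|\ge\frac12|Q|$ we have $|\av f_U|\le2\av{|f|^s}_Q^{1/s}$. Thus,
again by H\"older's inequality,
\[
\frac1{|Q|}\int_{Q\setminus U}|f-\av f_U|\dd\bx
\le\big(\eta^{1-1/s}+2\eta\big)\av{|f|^s}_Q^{1/s}.
\]
The mean oscillation of $f$ on $Q$ is at most twice the sum of the two
left-hand sides. Therefore
\[
f^\#\le C_\eta M_sg+6\eta^{1-1/s}M_sf\quad\text{in }\Om,
\]
and \eqref{eq:FS} yields
$\|f\|_p\le C_\eta\|g\|_p+C\eta^{1-1/s}\|f\|_p$ with $C$ independent of
$\eta$. As $\|f\|_p<\infty$, a sufficiently small $\eta$ gives the
result.
\end{proof}

\section{Geometric Rigidity Relative to a Lipschitz Deformation}
\label{sec:GR}

\subsection{Further Preliminaries}

Let $\sD\subset\partial\Om$ be a Borel set and
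$\sS:=\partial\Om\setminus\sD$. Boundary values are understood as traces,
and boundary integrals are taken with respect to the Hausdorff measure
$\sH^{n-1}$. We shall often use the Piola identity: if $\bu$ is Lipschitz
on a bounded open set $U$, then
\begin{equation}\label{eq:Piola}
\int_U\cof\grad\bu:\grad\bz\dd\bx=0\quad
\text{for all }\bz\in W^{1,2}_0(U;\R^n).
\end{equation}

For $\bF\in\sK_L$ and $\bG\in\Mn$ define
$d(\bG,\bF):=\min_{\bR\in\SO(n)}|\bG-\bR\bF|$. Then
\begin{equation}\label{eq:d}
c\dist(\bG\bF^{-1},\SO(n))\le d(\bG,\bF)\le C\dist(\bG\bF^{-1},\SO(n)).
\end{equation}
If $\det\bG>0$, $\bU:=\sqrt{\bF\T\bF}$, and $\bV:=\sqrt{\bG\T\bG}$, then
\begin{equation}\label{eq:d-strain}
d(\bG,\bF)\le|\bV-\bU|\le C|\bG\T\bG-\bF\T\bF|.
\end{equation}
The first inequality comes from the polar decomposition. For the second,
set $\bX:=\bV-\bU$ and take the inner product of
$\bV\bX+\bX\bU=\bV^2-\bU^2$ with $\bX$. The constants depend only on $L$
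and $n$. We also recall that, with $\sym\bX:=\frac12(\bX+\bX\T)$,
\begin{equation}\label{eq:lin}
\dist(\bI+t\bX,\SO(n))=t|\sym\bX|+o(t)\quad\text{as }t\downarrow0.
\end{equation}

Given $\bR\in\SO(n)$, the space $\R^n$ is the orthogonal sum of the fixed
space of $\bR$ and of invariant planes, on the $j$-th of which $\bR-\bI$
is $\rho_j>0$ times an isometry. Let $\bP_j$ be the orthogonal projection
onto that plane. Let $\bA_j$ be a skew matrix that turns the plane
through a right angle and vanishes on its orthogonal complement. Then
$\bA_j\T\bA_j=\bP_j$ and
\begin{equation}\label{eq:planes}
2\bI-\bR-\bR\T=(\bR-\bI)\T(\bR-\bI)=\sum_j\rho_j^2\bP_j.
\end{equation}

The estimates that we shall use on charts are the following.

\begin{proposition}\label{prop:ball}
Let $1<s<\infty$ and $s':=s/(s-1)$. There is a constant $C=C(s,n)$ such
that, for every ball $B\subset\R^n$:
\begin{enumerate}
\item \emph{(\cite[Theorem~3.1]{FJM02}, \cite[Section~2.4]{CS06})} For
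each $\bv\in W^{1,s}(B;\R^n)$ there is an $\bR\in\SO(n)$ with
$\|\grad\bv-\bR\|_{s,B}\le C\|\dist(\grad\bv,\SO(n))\|_{s,B}$.
\item \emph{(Ne\v cas' inequality; see \cite[Section~III.3]{Ga11})} For
each $\pi\in L^s(B)$,
\[
\|\pi-\av\pi_B\|_{s,B}\le C\sup\Big\{\int_B\pi\dv\bz\dd\by:\
\bz\in C_c^\infty(B;\R^n),\ \|\grad\bz\|_{s',B}\le1\Big\}.
\]
\end{enumerate}
\end{proposition}

\subsection{Boundary Values}

A boundary condition on $\sD$ can determine the rotation in
\eqref{eq:intro-rigid} only if $\bu(\sD)$ does not lie in an affine
subspace of dimension $n-2$. This requires proof, since $\bu$ need not be
injective near the boundary. Write $\bx=(\bx',t)$ and
$Q_r:=(-r,r)^{n-1}\times(0,2r)$.

\begin{lemma}\label{lem:trace}
Let $\bu\in\Def_L(Q_{r_0})$. Wherever $\bx'\mapsto\bu(\bx',0)$ is
differentiable, its derivative has rank $n-1$.
\end{lemma}

\begin{proof}
We may assume that the point is the origin and that $\bu(\bo)=\bo$.
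Suppose that the rank is at most $n-2$. Then an orthogonal projection
$\bP$ of rank two annihilates the range of the derivative. Hence, for
each $\theta>0$, there is an $r>0$ such that
\[
|\bP\bu(\bx',t)|\le\theta r+Lt\quad\text{in }Q_r.
\]
The vector field $\bg(\by):=\bP\by/(|\bP\by|^2+\theta^2r^2)^{1/2}$
satisfies $|\bg|\le1$ and
\[
\dv\bg(\by)=\frac{|\bP\by|^2+2\theta^2r^2}
{(|\bP\by|^2+\theta^2r^2)^{3/2}}\ge\frac1{|\bP\by|+\theta r}.
\]
Let $\varphi_j:=\min\{1,j\dist(\cdot,\partial Q_r)\}$ and take
$\bz=\varphi_j\,\bg(\bu)$ in \eqref{eq:Piola}. This gives
\[
\int_{Q_r}\varphi_j(\dv\bg)(\bu)\det\grad\bu\dd\bx
=-\int_{Q_r}\bg(\bu)\cdot(\cof\grad\bu)\grad\varphi_j\dd\bx
\le C(L,n)\,r^{n-1}.
\]
Letting $j\to\infty$ and dividing by $r^{n-1}$, we find that
\[
C(L,n)\ge\frac1L\int_0^{2r}\frac{\mathrm dt}{2\theta r+Lt}
=\frac1{L^2}\log\Big(1+\frac L\theta\Big),
\]
which is false for small $\theta$.
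\end{proof}

\begin{corollary}\label{cor:trace}
There are constants $c$ and $C$, depending only on $L$, $\Om$, and $\sD$,
such that every $\bu\in\Def_L(\Om)$ has the following properties.
\begin{enumerate}
\item If $\sH^{n-1}(\sD)>0$ and $\bP$ is an orthogonal projection of rank
two, then
\[
\int_\sD\int_\sD\big|\bP\big(\bu(\bx)-\bu(\by)\big)\big|
\dd\sH^{n-1}_\bx\dd\sH^{n-1}_\by\ge c.
\]
\item If $\sS$ has nonempty interior relative to $\partial\Om$, then
there is a $\bz_0\in W^{1,2}(\Om;\R^n)$ that vanishes on $\sD$ and
satisfies $\int_\Om\cof\grad\bu:\grad\bz_0\dd\bx=1$ and
$\|\grad\bz_0\|_2\le C$.
\end{enumerate}
\end{corollary}

\begin{proof}
Near any boundary point, in suitably rotated coordinates, a mapping
$\Phi(\bx',t)=(\bx',\beta(\bx')+t)$ with $\beta$ Lipschitz sends some
$Q_r$ into $\Om$ and sends the bottom face of $Q_r$ onto a relatively
open piece of $\partial\Om$. Since $\det\grad\Phi=1$, the mapping
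$\tilde\bu:=\bu\circ\Phi$ lies in $\Def_{L'}(Q_r)$ for some $L'$. By
Lemma~\ref{lem:trace} and Rademacher's theorem, the derivative of
$\tilde\bu(\cdot,0)$ has rank $n-1$ a.e.

(1) By Lemma~\ref{lem:compact} the integral attains its infimum over all
pairs $(\bu,\bP)$. If the infimum were zero, then $\bP\tilde\bu(\cdot,0)$
would be constant on a set of positive measure, for some $\Phi$. Its
derivative would vanish a.e.\ on that set, which contradicts the rank
condition.

(2) Consider the functional
$\bz\mapsto\int_\Om\cof\grad\bu:\grad\bz\dd\bx$ on fields that vanish on
$\sD$. By Lemma~\ref{lem:compact}, its norm is lower semicontinuous in
$\bu$ on a compact set. It is therefore enough to show that the
functional is never zero. Choose $\Phi$ so that the boundary piece lies
in $\sS$. Let $\tilde\bz$ be smooth and zero near all faces of $Q_r$
except the bottom one, and extend $\bz:=\tilde\bz\circ\Phi^{-1}$ by zero.
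Then
\[
\int_\Om\cof\grad\bu:\grad\bz\dd\bx
=\int_{Q_r}\cof\grad\tilde\bu:\grad\tilde\bz\dd\bx
=\pm\int_{\{t=0\}}\det\big(\partial_1\tilde\bu,\dots,
\partial_{n-1}\tilde\bu,\tilde\bz\big)\dd\bx',
\]
where the last integral involves the derivatives of $\tilde\bu(\cdot,0)$.
For smooth $\tilde\bu$ the second equality is the divergence theorem. For
Lipschitz $\tilde\bu$ it follows by mollifying a Lipschitz extension and
using the weak continuity of minors, both in $Q_r$ and on its face. By
the rank condition, the last integral is nonzero for some $\tilde\bz$.
\end{proof}

\subsection{Rigidity and Korn's Inequality}

\begin{theorem}\label{thm:rigid}
Let $1<p<\infty$. There is a constant $C=C(p,L,\Om)$ such that, for every
$\bu\in\Def_L(\Om)$ and $\bv\in W^{1,p}(\Om;\R^n)$, some $\bR\in\SO(n)$
satisfies
\begin{equation}\label{eq:rigid}
\|\grad\bv-\bR\grad\bu\|_p\le C\|d(\grad\bv,\grad\bu)\|_p.
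\end{equation}
If $\sH^{n-1}(\sD)>0$ and $\bv=\bu$ on $\sD$, then \eqref{eq:rigid} holds
with $\bR=\bI$ and $C=C(p,L,\Om,\sD)$.
\end{theorem}

Before giving the proof we record a consequence. Take $\bv=\bu+t\bw$,
divide by $t$, and let $t\downarrow0$. Then \eqref{eq:d}, \eqref{eq:lin},
and dominated convergence give the following.

\begin{corollary}\label{cor:Korn}
Let $1<p<\infty$ and $\sH^{n-1}(\sD)>0$. For all $\bu\in\Def_L(\Om)$ and
all $\bw\in W^{1,p}(\Om;\R^n)$ that vanish on $\sD$,
\[
\|\grad\bw\|_p\le C(p,L,\Om,\sD)\,
\big\|\sym\big(\grad\bw(\grad\bu)^{-1}\big)\big\|_p.
\]
\end{corollary}

\begin{remark}
(1).~Korn's inequality is true with a continuous coefficient of positive
determinant~\cite{Po03} and can fail with a bounded measurable
one~\cite{NP14}. Corollary~\ref{cor:Korn} shows that continuity is not
needed when the coefficient comes from a gradient.
(2).~The lower bound on the Jacobian cannot be weakened to
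$\det\grad\bu>0$ a.e. On $(-1,1)^2$ the mappings
$\bu=(x_1x_2^2,x_2)$ and $\bv=(\operatorname{sgn}x_2)\bu$ have the same
strain but do not differ by a rigid motion; cf.~\cite{CM04}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Fix $s\in(1,p)$ and set $\bX:=\grad\bv(\grad\bu)^{-1}$ and
$g:=\dist(\bX,\SO(n))$. Let $V$ be a chart for $\bu$. Then
$\bv\circ(\bu|_V)^{-1}$ is a $W^{1,s}$ mapping on the ball $\bu(V)$ with
gradient $\bX\circ(\bu|_V)^{-1}$. Apply Proposition~\ref{prop:ball}(1)
and change variables. Since $1/L\le\det\grad\bu\le L^n$, we obtain a
rotation $\bR_V$ with
\[
\|\bX-\bR_V\|_{s,V}\le C(s,L,n)\|g\|_{s,V}.
\]
Theorem~\ref{thm:LG}, applied to each component, yields
$\|\bX-\av\bX\|_p\le C\|g\|_p$. If $\bR$ is a rotation nearest to
$\av\bX$, then $|\av\bX-\bR|\le|\av\bX-\bX|+g$ pointwise. Thus
$\|\bX-\bR\|_p\le C\|g\|_p$, and \eqref{eq:rigid} follows from
\eqref{eq:d}.

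Now let $\bv=\bu$ on $\sD$. By \eqref{eq:rigid} and the Poincar\'e and
trace inequalities, $\bv-\bR\bu$ is within $C\|g\|_p$ of a constant in
$L^1(\partial\Om)$. On $\sD$ this function equals $(\bI-\bR)\bu$, and so
\[
\int_\sD\int_\sD\big|(\bR-\bI)\big(\bu(\bx)-\bu(\by)\big)\big|
\dd\sH^{n-1}_\bx\dd\sH^{n-1}_\by\le C\|g\|_p.
\]
By \eqref{eq:planes}, $|(\bR-\bI)\ba|\ge\rho_j|\bP_j\ba|$ for all
$\ba\in\R^n$. Corollary~\ref{cor:trace}(1) then gives
$\rho_j\le C\|g\|_p$ for each $j$. Hence $|\bR-\bI|\le C\|g\|_p$, and
$\bR$ may be replaced by $\bI$.
\end{proof}

\subsection{The Pressure}

From now on either $\sH^{n-1}(\sD)>0$ or $\sD=\varnothing$. The space of
\emph{variations}, $\Var$, consists of those $\bw\in W^{1,2}(\Om;\R^n)$
that vanish on $\sD$ in the first case, and that satisfy $\av\bw=\bo$ in
the second. In both cases
\begin{equation}\label{eq:Poincare}
\|\bw\|_p+\|\bw\|_{p,\partial\Om}\le C\|\grad\bw\|_p\qquad
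(\bw\in\Var,\ p=2,4).
\end{equation}

\begin{proposition}\label{prop:pressure}
Let $\bu\in\Def_L(\Om)$.
\begin{enumerate}
\item Let $2\le p<\infty$, $\pi\in L^2(\Om)$, and $\bZ\in L^p(\Om;\Mn)$.
If
\[
\int_\Om\pi\cof\grad\bu:\grad\bz\dd\bx=\int_\Om\bZ:\grad\bz\dd\bx
\quad\text{for all }\bz\in W^{1,2}_0(\Om;\R^n),
\]
then $\|\pi-\av\pi\|_p\le C(p,L,\Om)\|\bZ\|_p$.
\item Suppose that $\sS$ is empty or has nonempty relative interior. Then
for each $\bw\in\Var$ there is a $\bw_0\in\Var$ with
$\cof\grad\bu:\grad\bw_0=0$ a.e.\ and
\[
\|\grad\bw-\grad\bw_0\|_2\le C(L,\Om,\sD)\|\cof\grad\bu:\grad\bw\|_2.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $V$ be a chart, $B:=\bu(V)$, and
$\hat\bz\in C_c^\infty(B;\R^n)$. The field $\bz$ that equals
$\hat\bz\circ\bu$ in $V$ and zero elsewhere is Lipschitz with compact
support, and $\cof\grad\bu:\grad\bz=(\dv\hat\bz)(\bu)\det\grad\bu$ in
$V$. Thus
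\[
\int_B\big(\pi\circ(\bu|_V)^{-1}\big)\dv\hat\bz\dd\by
=\int_V\bZ:\grad\bz\dd\bx
\le C\|\bZ\|_{3/2,V}\|\grad\hat\bz\|_{3,B}.
\]
Proposition~\ref{prop:ball}(2) now yields \eqref{eq:local} with
$s=\frac32$, $f=\pi$, and $g=C|\bZ|$. Apply Theorem~\ref{thm:LG}.

(2) Write $\mathcal B\bz:=\cof\grad\bu:\grad\bz$. By \eqref{eq:Piola},
$\mathcal B$ maps $W^{1,2}_0$ into the space of $L^2$ functions with mean
zero. Part (1), with $p=2$, and the Riesz representation theorem show
that the adjoint of this operator is bounded below by $1/C$. Hence the
operator has a right inverse of norm at most $C$.

Let $g:=\mathcal B\bw$. If $\sS=\varnothing$, then $\av g=0$, and we
obtain $\bz\in W^{1,2}_0$ with $\mathcal B\bz=g$ and
$\|\grad\bz\|_2\le C\|g\|_2$. Otherwise take $\bz_0$ from
Corollary~\ref{cor:trace}(2), apply the right inverse to
$g-(\int_\Om g)\mathcal B\bz_0$, and add $(\int_\Om g)\bz_0$. This again
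gives a solution $\bz$ of $\mathcal B\bz=g$ that vanishes on $\sD$ and
obeys the same bound. If $\sD=\varnothing$, subtract its mean. Then
$\bw_0:=\bw-\bz$ has the required properties.
\end{proof}

\part*{Part II: Nonlinear Elasticity}

\section{Uniqueness when Strain Differences are Small in $\BMO$}
\label{sec:NLE}

\subsection{The Material and the Loads}

Let $\Psi(\bx,\xi)$ be measurable in $\bx$ and defined for $\xi$ in an
open subset of a Euclidean space. We call $\Psi$ \emph{uniformly $C^m$}
if it is $C^m$ in $\xi$ and, on each compact set of values of $\xi$, its
$\xi$-derivatives of orders $0,\dots,m$ have a bound and a modulus of
continuity that do not depend on $\bx$ (outside a null set). We usually
suppress $\bx$.

\begin{hypothesis}\label{hyp:W}
The stored-energy density $W:\Om\times\Mnp\to[0,\infty)$ is uniformly
$C^2$ and satisfies\footnote{In this section \eqref{eq:FI} is used only
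when $\sD=\varnothing$.}
\begin{equation}\label{eq:FI}
W(\bQ\bF)=W(\bF)\quad\text{for all }\bQ\in\SO(n),\ \bF\in\Mnp.
\end{equation}
\end{hypothesis}

The Piola-Kirchhoff stress is $\bS:=\partial W/\partial\bF$ and the
Elasticity Tensor is $\A:=\partial^2W/\partial\bF^2$. Differentiation of
\eqref{eq:FI} shows that, for rotations $\bQ$ and skew matrices $\bA$,
\begin{equation}\label{eq:FI2}
\bS(\bQ\bF)=\bQ\bS(\bF),\qquad
\A(\bF)[\bA\bF]=\bA\bS(\bF),\qquad
\bS(\bF)\bF\T\text{ is symmetric}.
\end{equation}

If $\sH^{n-1}(\sD)>0$ (the \emph{displacement} and \emph{mixed problems})
a bounded function $\bd:\sD\to\R^n$ is prescribed, and the
\emph{admissible deformations} are
\[
\AD:=\{\bv\in W^{1,2}(\Om;\R^n):\det\grad\bv>0\text{ a.e.},\
\bv=\bd\text{ on }\sD\}.
\]
If $\sD=\varnothing$ (the \emph{traction problem}) we replace the
boundary condition by $\av\bv=\bo$. For an \emph{incompressible} body we
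add the constraint $\det\grad\bv=1$ a.e.\ to the definition of $\AD$, and
we assume that $\sS$ is empty or has nonempty relative interior.

The virtual work of the loads at $\bv$ is
\[
\Lambda(\bv)[\bz]:=\ell(\bz)
+\int_\Om\big[\bb(\bx,\bv,\grad\bv)\cdot\bz
+\bT(\bx,\bv,\grad\bv):\grad\bz\big]\dd\bx
+\int_\sS\bs(\bx,\bv)\cdot\bz\dd\sH^{n-1}.
\]
Here $\ell$ is any bounded linear functional on $W^{1,2}(\Om;\R^n)$, the
functions $\bb$ and $\bT$ are uniformly $C^1$ on $\R^n\times\Mnp$, and
$\bs$ is uniformly $C^1$ on $\R^n$. No potential is assumed. For example,
a fluid pressure $p\in C^2(\R^n)$ acting on the deformed image of $\sS$
corresponds to $\bT=-p(\bv)\cof\grad\bv$ and
$\bb=-(\det\grad\bv)\grad p(\bv)$.

The loads are \emph{dead} if $\bb$, $\bT$, and $\bs$ vanish. The total
energy is then
\[
\E(\bv):=\int_\Om W(\grad\bv)\dd\bx-\ell(\bv)\in(-\infty,\infty].
\]
\emph{In the traction problem we assume that the loads are dead and that
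$\ell$ vanishes on constants.}

\subsection{Equilibria and the Main Result}

An \emph{equilibrium} is a $\bv\in\AD$ that lies in $\Def_L(\Om)$ for
some $L$ and satisfies
\begin{equation}\label{eq:EE}
\int_\Om\big[\bS(\grad\bv)-q\cof\grad\bv\big]:\grad\bz\dd\bx
=\Lambda(\bv)[\bz]\quad\text{for all }\bz\in\Var.
\end{equation}
The \emph{pressure} $q$ is zero for a compressible body and is some
element of $L^2(\Om)$ for an incompressible one. In the traction problem
\eqref{eq:EE} then holds for all $\bz\in W^{1,2}(\Om;\R^n)$.

Let $\bu\e$ be an equilibrium with bounded pressure $q\e$. Denote by
$\bS\e$ and $\A\e$ the first two derivatives of
\[
W\e(\bF):=W(\bF)-q\e(\det\bF-1).
\]
This function is uniformly $C^2$ and inherits \eqref{eq:FI} and
\eqref{eq:FI2}. The linearization of \eqref{eq:EE} is the bounded
bilinear form
\[
a(\bw,\bz):=\int_\Om\grad\bz:\A\e(\grad\bu\e)[\grad\bw]\dd\bx
-\Lambda'[\bw,\bz],\qquad\bw,\bz\in\Var.
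\]
Here $\Lambda'$ is obtained from $\Lambda$ by dropping $\ell$ and
replacing $\bb$, $\bT$, and $\bs$ by their derivatives at
$(\bu\e,\grad\bu\e)$ in the direction $(\bw,\grad\bw)$. Set
$\Var\e:=\Var$ for a compressible body and
\[
\Var\e:=\{\bw\in\Var:\cof\grad\bu\e:\grad\bw=0\text{ a.e.}\}
\]
for an incompressible one.

\begin{definition}
Let $k>0$. We call $\bu\e$ \emph{$k$-nondegenerate} if
\[
\sup\{a(\bw,\bz):\bz\in\Var\e,\ \|\grad\bz\|_2\le1\}\ge k\|\grad\bw\|_2
\quad\text{for all }\bw\in\Var\e,
\]
and \emph{$k$-stable} if $a(\bw,\bw)\ge k\|\grad\bw\|_2^2$ for all
$\bw\in\Var\e$.
\end{definition}

Stability implies nondegeneracy. For dead loads, stability is the uniform
positivity of the second variation.

\begin{theorem}\label{thm:main}
Let $W$ satisfy Hypothesis~\ref{hyp:W} and let $L,k>0$. Then there is an
$\varepsilon>0$ with the following property. Suppose that
$\bu\e\in\Def_L(\Om)$ is an equilibrium with $\|q\e\|_\infty\le L$ and
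that $\bv\in\AD$ satisfies
\begin{equation}\label{eq:close}
\|\bC_\bv-\bC_{\bu\e}\|_*<\varepsilon.
\end{equation}
\begin{enumerate}
\item[(A)] If $\bu\e$ is $k$-nondegenerate and $\bv\in\Def_L(\Om)$ is an
equilibrium, then $\bv=\bu\e$. In the traction problem for an
incompressible body, and only there, we assume in addition that
$\|\grad\bv-\grad\bu\e\|_2<\varepsilon$.
\item[(B)] If the loads are dead and $\bu\e$ is $k$-stable, then
\[
\E(\bv)\ge\E(\bu\e)+\frac k4\int_\Om|\grad\bv-\grad\bu\e|^2\dd\bx.
\]
\end{enumerate}
The number $\varepsilon$ depends only on $\Om$, $\sD$, $W$, $L$, $k$,
and, for live loads, on $\bb$, $\bT$, $\bs$, and $\sup|\bd|$.
\end{theorem}

\begin{remark}
(1).~In (B) no bound is placed on $\grad\bv$ or on $1/\det\grad\bv$.
(2).~If $\|\bC_\bv-\bC_{\bu\e}\|_\infty$ is small, then
$\bv\in\Def_{2L}(\Om)$ automatically. Moreover, a $C^1$ diffeomorphism
of $\overline\Om$ lies in some $\Def_L(\Om)$, and the $C^3$ hypothesis of
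\cite{SS19} makes $W$ uniformly $C^2$. Thus \cite[Theorem~7.2]{SS19} is a
special case.
(3).~In the traction problem every rigid rotation of $\bu\e$ satisfies
\eqref{eq:close}. These competitors are included in (B) and, for a
compressible body, in (A).
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}

In this subsection $\bu\e$ is as in the theorem, $\bv\in\AD$, and
constants have the same dependence as $\varepsilon$. We write
\begin{gather*}
\bF:=\grad\bu\e,\qquad\bG:=\grad\bv,\qquad
\bw:=\bv-\bu\e\in\Var,\qquad\bH:=\grad\bw,\\
h_p:=\|\bH\|_p,\qquad e:=\|\bC_\bv-\bC_{\bu\e}\|_*.
\end{gather*}

\begin{lemma}\label{lem:key}
If $e$ is sufficiently small, then $h_4<\infty$ and there is an
$\bR\in\SO(n)$ such that
\begin{equation}\label{eq:key}
\|\bG-\bR\bF\|_4\le Ce,\qquad h_4^2\le C(e+h_2)h_2.
\end{equation}
If $\sH^{n-1}(\sD)>0$ one can take $\bR=\bI$, so that $h_2\le Ce$.
\end{lemma}

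\begin{proof}
By \eqref{eq:interp}, $\bE:=\bC_\bv-\bC_{\bu\e}$ lies in $L^4$, and hence
so does $\bG$. Theorem~\ref{thm:rigid} and \eqref{eq:d-strain} provide an
$\bR$, equal to $\bI$ if $\sH^{n-1}(\sD)>0$, such that
$y:=\|\bG-\bR\bF\|_4\le C\|\bE\|_4$. Since $|\bE|\le2L|\bH|+|\bH|^2$,
the two inequalities in \eqref{eq:interp} give
\[
y\le Ce,\qquad y^2\le Ce\,(h_2+h_4^2).
\]
Next, $|(\bR-\bI)\bF|$ is pointwise comparable to the constant
$|\bR-\bI|$. Thus
\[
h_4\le y+\|(\bR-\bI)\bF\|_4\le y+C\|(\bR-\bI)\bF\|_2\le C(y+h_2).
\]
It follows that $h_4^2\le Ce(h_2+h_4^2)+Ch_2^2$. For small $e$ the term
$Ce\,h_4^2$ can be absorbed.
\end{proof}

\begin{lemma}\label{lem:cone}
There is a $\tau\in(0,1)$ such that \emph{(A)} and \emph{(B)} hold when
the smallness conditions of Theorem~\ref{thm:main} are replaced by
\begin{equation}\label{eq:cone}
h_4^2\le\tau h_2.
\end{equation}
\end{lemma}

\begin{proof}
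\emph{Step 1: The constraint.} We claim that some $\bw_0\in\Var\e$
satisfies
\begin{equation}\label{eq:w0}
\|\grad\bw-\grad\bw_0\|_2\le Ch_4^2.
\end{equation}
For a compressible body take $\bw_0=\bw$. For an incompressible body,
$\det(\bF+\bH)=\det\bF$ implies $|\cof\bF:\bH|\le C|\bH|^2$. Indeed, one
expands the determinant if $|\bH|\le1$, and the bound is trivial
otherwise. Now apply Proposition~\ref{prop:pressure}(2).

\emph{Step 2: Proof of \emph{(A)}.} If $\Psi$ is uniformly $C^1$, $K$ is
a compact subset of its domain, and $\eta>0$, then, for all
$\xi,\xi'\in K$,
\begin{equation}\label{eq:Taylor1}
\begin{gathered}
|\Psi(\xi')-\Psi(\xi)|\le C|\xi'-\xi|,\\
|\Psi(\xi')-\Psi(\xi)-\mathrm D\Psi(\xi)[\xi'-\xi]|
\le\eta|\xi'-\xi|+C_\eta|\xi'-\xi|^2.
\end{gathered}
\end{equation}
This is Taylor's theorem when $|\xi'-\xi|$ is below a threshold that
depends on $\eta$, and it follows from boundedness otherwise.

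Let $q$ be the pressure of $\bv$ and $\pi:=q-q\e$. Subtraction of the two
equilibrium equations gives, for $\bz\in\Var$,
\begin{equation}\label{eq:diff}
\int_\Om\pi\cof\bG:\grad\bz\dd\bx=\Delta(\bz),
\end{equation}
where
\[
\Delta(\bz):=\int_\Om\big[\bS\e(\bG)-\bS\e(\bF)\big]:\grad\bz\dd\bx
-\Lambda(\bv)[\bz]+\Lambda(\bu\e)[\bz].
\]
If the loads are live, then $|\bu\e|$ and $|\bv|$ are at most
$\sup|\bd|+C$. We may therefore apply \eqref{eq:Taylor1} to $\bS\e$,
$\bb$, $\bT$, and $\bs$. With \eqref{eq:Poincare} this yields, for every
$\eta>0$,
\begin{equation}\label{eq:Delta}
|\Delta(\bz)|\le Ch_2\|\grad\bz\|_2,\qquad
|\Delta(\bz)-a(\bw,\bz)|\le(\eta h_2+C_\eta h_4^2)\|\grad\bz\|_2.
\end{equation}

We next show that
\begin{equation}\label{eq:Delta2}
|\Delta(\bz)|\le Ch_4^2\|\grad\bz\|_2\quad\text{for all }\bz\in\Var\e.
\end{equation}
For a compressible body $\pi=0$, and there is nothing to prove. Let the
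body be incompressible. For $\bz\in W^{1,2}_0$ the surface term in
$\Delta$ vanishes. The difference of the body forces, extended by zero,
has an $x_1$-antiderivative whose norm in $L^4(\Om)$ is at most $Ch_4$.
After an integration by parts we thus have
$\Delta(\bz)=\int_\Om\bZ:\grad\bz\dd\bx$ on $W^{1,2}_0$, with
$\|\bZ\|_4\le Ch_4$. Proposition~\ref{prop:pressure}(1), \emph{applied to
the mapping $\bv$}, gives $\|\pi-\av\pi\|_4\le Ch_4$.

If $\sS=\varnothing$, then \eqref{eq:Piola} allows us to replace $\pi$ by
$\pi-\av\pi$ in \eqref{eq:diff}. Otherwise we test \eqref{eq:diff} with
the field $\bz_0$ that Corollary~\ref{cor:trace}(2) assigns to $\bv$, and
use \eqref{eq:Delta}$_1$ to get $|\av\pi|\le Ch_4$. In either case we may
assume that $\|\pi\|_4\le Ch_4$. For $\bz\in\Var\e$ the left-hand side of
\eqref{eq:diff} equals $\int_\Om\pi(\cof\bG-\cof\bF):\grad\bz\dd\bx$.
Since $|\cof\bG-\cof\bF|\le C|\bH|$, H\"older's inequality proves
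\eqref{eq:Delta2}.

Now apply nondegeneracy to $\bw_0$, and use \eqref{eq:w0},
\eqref{eq:Delta2}, and \eqref{eq:Delta}$_2$ with $\eta=k/2$. We obtain
\[
kh_2\le\tfrac k2h_2+Ch_4^2\le\big(\tfrac k2+C\tau\big)h_2.
\]
For small $\tau$ this forces $h_2=0$, and so $\bw=\bo$.

\emph{Step 3: Proof of \emph{(B)}.} Note that $W\e=W$ at both $\bF$ and
$\bG$. For each $\eta>0$,
\[
W(\bG)\ge W(\bF)+\bS\e(\bF):\bH+\tfrac12\bH:\A\e(\bF)[\bH]
-\eta|\bH|^2-C_\eta|\bH|^4.
\]
This is Taylor's theorem for $W\e$ when $|\bH|$ is below a threshold that
depends on $\eta$. Above the threshold it follows from $W(\bG)\ge0$. By
\eqref{eq:EE}, $\ell(\bw)=\int_\Om\bS\e(\bF):\bH\dd\bx$. Therefore
\[
\E(\bv)-\E(\bu\e)\ge\tfrac12a(\bw,\bw)-\eta h_2^2-C_\eta h_4^4.
\]
Stability, \eqref{eq:w0}, and \eqref{eq:cone} give
$a(\bw,\bw)\ge(k-C\tau)h_2^2$, while $h_4^4\le\tau^2h_2^2$. Choose
$\eta=k/8$ and then $\tau$ sufficiently small.
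\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:key} and \ref{lem:cone}, there is an $h_0>0$ such that
(A) and (B) hold whenever $e\le h_0$ and $h_2\le h_0$. If
$\sH^{n-1}(\sD)>0$, then $h_2\le C\varepsilon$ and the proof is complete.
Part (A) for the incompressible traction problem follows as well.

For the remaining cases let $\sD=\varnothing$, take $\bR$ from
Lemma~\ref{lem:key}, and let $\rho_j$ and $\bA_j$ be as in
\eqref{eq:planes}. If $\bA$ is skew, then $\bA\bu\e\in\Var\e$, and
\eqref{eq:FI2}$_2$ and \eqref{eq:EE} yield
\begin{equation}\label{eq:rot}
a(\bA\bu\e,\bz)=\int_\Om\bA\bS\e(\bF):\grad\bz\dd\bx=\ell(\bA\T\bz)
\quad\text{for all }\bz\in\Var.
\end{equation}

\emph{Part \emph{(A)} for a compressible body.} Test the equation for
$\bu\e$ with $\bR\T\bz$ and the equation for $\bv$ with $\bz$. By
\eqref{eq:FI2}$_1$, \eqref{eq:Taylor1}, and \eqref{eq:key},
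\[
\big|\ell\big((\bR\T-\bI)\bz\big)\big|
=\Big|\int_\Om\big[\bS(\bR\bF)-\bS(\bG)\big]:\grad\bz\dd\bx\Big|
\le C\varepsilon\|\grad\bz\|_2.
\]
On the $j$-th invariant plane $\bR\T-\bI$ is $\rho_j$ times an isometry.
Hence $\rho_j\bA_j\T=(\bR\T-\bI)\bN$ for a matrix $\bN$ with
$|\bN|=\sqrt2$. Replacing $\bz$ by $\bN\bz$ and using \eqref{eq:rot}, we
find that
\[
\rho_j\,|a(\bA_j\bu\e,\bz)|\le C\varepsilon\|\grad\bz\|_2
\quad\text{for all }\bz\in\Var.
\]
Since $\|\bA_j\bF\|_2\ge c$, nondegeneracy gives
$\rho_j\le C\varepsilon$ for each $j$. Thus $|\bR-\bI|\le C\varepsilon$,
and so $h_2\le C\varepsilon\le h_0$ for small $\varepsilon$.

\emph{Part \emph{(B)}.} We may assume that $h_2>h_0$. The matrix
$\bM:=\int_\Om\bS\e(\bF)\bF\T\dd\bx$ is symmetric, and
$\ell(\bX\bu\e)=\bM:\bX$ for all $\bX\in\Mn$. The skew matrix
$\bB:=\sum_j\rho_j\bA_j$ satisfies $\bB\T\bB=\sum_j\rho_j^2\bP_j$. Hence,
by \eqref{eq:FI}, \eqref{eq:planes}, \eqref{eq:rot}, and stability,
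\begin{align*}
\E(\bR\bu\e)-\E(\bu\e)&=\bM:(\bI-\bR)=\tfrac12\ell(\bB\T\bB\bu\e)\\
&=\tfrac12a(\bB\bu\e,\bB\bu\e)
\ge\tfrac k2\|\bB\bF\|_2^2=\tfrac k2\|(\bR-\bI)\bF\|_2^2.
\end{align*}
By \eqref{eq:key}$_1$ the last quantity is at least
$\frac k2h_2^2-C\varepsilon$.

Since $W$ is nonnegative, and is bounded and locally Lipschitz near
$\sK_L$, we have $W(\bG)\ge W(\bR\bF)-C|\bG-\bR\bF|$. Also
$|\ell(\bv-\bR\bu\e)|\le C\|\bG-\bR\bF\|_2$, by \eqref{eq:EE}. Thus
$\E(\bv)\ge\E(\bR\bu\e)-C\varepsilon$, and
\[
\E(\bv)-\E(\bu\e)\ge\tfrac k2h_2^2-C\varepsilon\ge\tfrac k4h_2^2
\]
as soon as $C\varepsilon\le kh_0^2/4$.
\end{proof}

\section{Equilibria with Small Strains}\label{sec:small}

We now return to John's setting. In this section the loads are dead, $W$
satisfies Hypothesis~\ref{hyp:W}, and, for some $c_0>0$ and
a.e.~$\bx\in\Om$,
\begin{equation}\label{eq:natural}
\bS(\bI)=\bo,\qquad
\bH:\A(\bI)[\bH]\ge c_0|\bH+\bH\T|^2\quad\text{for all }\bH\in\Mn.
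\end{equation}
Note that every $\bv\in\AD$ with $\|\bC_\bv-\bI\|_\infty<\frac12$ lies in
$\Def_L(\Om)$ for an $L$ that depends only on $n$.

\subsection{A Monotonicity Inequality}

\begin{lemma}\label{lem:mono}
There are constants $c$ and $C$, depending only on $W$ and $n$, such
that, for all sufficiently small $\delta>0$ and all $\bF,\bG\in\Mnp$ with
$|\bF\T\bF-\bI|<\delta$ and $|\bG\T\bG-\bI|<\delta$,
\[
\big[\bS(\bG)-\bS(\bF)\big]:(\bG-\bF)
\ge c\,d(\bG,\bF)^2-C\delta|\bG-\bF|^2.
\]
\end{lemma}

\begin{proof}
Let $\bF=\bR_1\bU$ and $\bG=\bR_2\bV$ be the polar decompositions and set
$\bQ:=\bR_2\T\bR_1$. By \eqref{eq:FI2}$_1$ the left-hand side equals
\[
\big[\bS(\bV)-\bS(\bU)\big]:(\bV-\bU)
+\bS(\bV)\bU:(\bI-\bQ)+\bS(\bU)\bV:(\bI-\bQ\T).
\]
Both $\bU$ and $\bV$ are symmetric and within $\delta$ of $\bI$. By
\eqref{eq:natural}, the first term is therefore at least
$c|\bV-\bU|^2\ge c\,d(\bG,\bF)^2$, and
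$|\bS(\bU)|+|\bS(\bV)|\le C\delta$.

The matrices $\bS(\bV)\bV$ and $\bS(\bU)\bU$ are symmetric; call their
sum $\bZ$. Up to an error of at most $C\delta|\bV-\bU||\bI-\bQ|$, the
other two terms add up to
\[
\bZ:(\bI-\bQ)=\tfrac12\bZ:(\bI-\bQ)\T(\bI-\bQ)\ge-C\delta|\bI-\bQ|^2.
\]
Finally, $|\bV-\bU|\le C|\bG-\bF|$ by \eqref{eq:d-strain}, and
$|(\bI-\bQ)\bU|\le|\bG-\bF|+|\bV-\bU|$. Hence also
$|\bI-\bQ|\le C|\bG-\bF|$, which completes the proof.
\end{proof}

\subsection{The Displacement and Mixed Problems}

\begin{theorem}\label{thm:John}
Let $\sH^{n-1}(\sD)>0$, and let the body be compressible or
incompressible. There is a $\delta=\delta(W,\Om,\sD)>0$ with the
following property. If $\bu\e$ is an equilibrium with
$\|\bC_{\bu\e}-\bI\|_\infty<\delta$ and $\|q\e\|_\infty<\delta$, then
$\bu\e$ is the only equilibrium, and the only minimizer of $\E$, in
$\{\bv\in\AD:\|\bC_\bv-\bI\|_\infty<\delta\}$.
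\end{theorem}

\begin{remark}
For compressible bodies this is \cite[Theorem~6.3]{SS19} without the
requirement that $\bu\e$ be $C^1$ or have its gradient uniformly near one
rotation. In the $C^1$ case the proof given there uses the Korn constant
of \cite{Po03}, which a priori depends on $\bu\e$.
Corollary~\ref{cor:Korn} removes that dependence.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:John}]
Take $\bF=\grad\bu\e(\bx)$ and $\bG=\bF+t\bH$ in Lemma~\ref{lem:mono},
divide by $t^2$, and let $t\downarrow0$. By \eqref{eq:d}, \eqref{eq:lin},
and the bound on $q\e$,
\[
\bH:\A\e(\bF)[\bH]\ge c|\sym(\bH\bF^{-1})|^2-C\delta|\bH|^2.
\]
Corollary~\ref{cor:Korn} then shows that, for small $\delta$, the
equilibrium $\bu\e$ is $k$-stable with $k=k(W,\Om,\sD)$. Let
$\varepsilon$ be given by Theorem~\ref{thm:main} and reduce $\delta$ so
that $6\delta<\varepsilon$. Then \eqref{eq:close} holds for every
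competitor $\bv$.
\end{proof}

\subsection{The Traction Problem}

Now let $\sD=\varnothing$ and let the body be compressible. By
\eqref{eq:rot} the nondegeneracy constant tends to zero with the load, so
Theorem~\ref{thm:main} does not give a strain threshold that is
independent of the load. A direct argument does. Define the size of the
load and the \emph{astatic load} $\bK\in\Mn$ by
\[
\lambda:=\sup\{\ell(\bz):\|\grad\bz\|_2\le1\},\qquad
\bK:\bX=\ell(\bX\bx)\quad\text{for all }\bX\in\Mn.
\]
Let $\kappa_1,\dots,\kappa_n$ be the singular values of $\bK$ and set
$\mu:=\min_{i\ne j}|\kappa_i-\kappa_j|$.

\begin{theorem}\label{thm:traction}
There are $\delta>0$ and $C_0>0$, depending only on $W$ and $\Om$, such
that, if $\mu>C_0\lambda^2$, then at most $2^{n-1}$ equilibria $\bv$
satisfy $\|\bC_\bv-\bI\|_\infty<\delta$.
\end{theorem}

\begin{remark}
If the astatic load of $\ell_0$ has distinct singular values, then the
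hypothesis holds for $\ell=t\ell_0$ and all small $t\ne0$. For such
loads, with $n=3$ and smooth data, Chillingworth, Marsden, \&
Wan~\cite{CMW82} found exactly four equilibria near the rigid rotations
in a strong Sobolev norm. The bound is therefore attained, and there are
no further equilibria with small strains. The reduction to an equation
for the rotation, which we use below, is classical; see \cite{CMW82} and
its references to Signorini and Stoppelli.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:traction}]
The constants $C$ below do not depend on $C_0$. Since
$\mu\le|\bK|\le C\lambda$, the hypothesis implies $\lambda\le C/C_0$.

Let $\bu$ and $\bv$ be deformations whose strain tensors are uniformly
within $\delta$ of $\bI$, and take $\bR$ from Theorem~\ref{thm:rigid}
with $p=2$. Apply Lemma~\ref{lem:mono} to $\bR\grad\bu$ and $\grad\bv$.
For $\delta$ small we obtain
\begin{equation}\label{eq:mono}
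c\|\grad\bv-\bR\grad\bu\|_2^2\le
\int_\Om\big[\bS(\grad\bv)-\bR\bS(\grad\bu)\big]:
(\grad\bv-\bR\grad\bu)\dd\bx.
\end{equation}

\emph{Step 1: There are $2^{n-1}$ possible orientations.} Let $\bv$ be an
equilibrium as in the statement. Take $\bu(\bx)=\bx$ in \eqref{eq:mono}
and call the rotation $\bR_\bv$. The right-hand side is
$\ell(\bv-\bR_\bv\bx)$, so
\begin{equation}\label{eq:near}
\|\grad\bv-\bR_\bv\|_2\le C\lambda.
\end{equation}
The symmetric matrix $\bM_\bv:=\int_\Om\bS(\grad\bv)(\grad\bv)\T\dd\bx$
satisfies $\bM_\bv:\bX=\ell(\bX\bv)$ for all $\bX$. Hence
\begin{equation}\label{eq:MK}
|\bM_\bv-\bK\bR_\bv\T|\le C\lambda^2.
\end{equation}

Write $\bK=\bO_1\bD\bO_2$, with $\bO_1$ and $\bO_2$ orthogonal and
$\bD=\operatorname{diag}(\kappa_i)$, and define the orthogonal matrix
$\bN:=\bO_2\bR_\bv\T\bO_1$. By \eqref{eq:MK},
$\bD\bN=\bO_1\T\bK\bR_\bv\T\bO_1$ is within $C\lambda^2$ of a symmetric
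matrix. So is $\bN\bD=\bN(\bD\bN)\bN\T$. Thus, for $i\ne j$,
\[
|\kappa_iN_{ij}-\kappa_jN_{ji}|+|\kappa_jN_{ij}-\kappa_iN_{ji}|
\le C\lambda^2.
\]
The sum and the difference of these two expressions are
$(\kappa_i+\kappa_j)(N_{ij}-N_{ji})$ and
$(\kappa_i-\kappa_j)(N_{ij}+N_{ji})$. Therefore
$|N_{ij}|\le C\lambda^2/\mu\le C/C_0$. For large $C_0$ it follows that
$\bN$ is within $C/C_0$ of one of the $2^{n-1}$ diagonal matrices with
entries $\pm1$ and determinant $\det(\bO_1\bO_2)$.

\emph{Step 2: Each orientation occurs at most once.} Suppose that two
equilibria $\bu$ and $\bv$ give the same diagonal matrix. Then
$|\bR_\bu-\bR_\bv|\le C/C_0$ and, by \eqref{eq:near},
$\|\grad\bv-\grad\bu\|_2\le C/C_0$. Take $\bR$ as in \eqref{eq:mono} and
set $\bz:=\bv-\bR\bu$. The right-hand side of \eqref{eq:mono} is
$\ell(\bz)-\ell(\bR\T\bz)$, and so
\begin{equation}\label{eq:z}
\|\grad\bz\|_2\le C\lambda|\bR-\bI|.
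\end{equation}
In particular,
$|\bR-\bI|\le C(\|\grad\bv-\grad\bu\|_2+\|\grad\bz\|_2)\le C/C_0$.

Since $(\bM_\bv-\bM_\bu\bR\T):\bX=\ell(\bX\bz)$ for all $\bX$, and both
$\bM_\bu$ and $\bM_\bv$ are symmetric, \eqref{eq:z} gives
\[
|\bR\bM_\bu-\bM_\bu\bR\T|\le C\lambda^2|\bR-\bI|.
\]
For large $C_0$ we may write $\bR=(\bI-\bA)^{-1}(\bI+\bA)$, where $\bA$
is skew, $|\bA|\le1$, and $|\bR-\bI|\le2|\bA|$. Then
\[
(\bI-\bA)(\bR\bM_\bu-\bM_\bu\bR\T)(\bI+\bA)=2(\bA\bM_\bu+\bM_\bu\bA),
\]
and hence $|\bA\bM_\bu+\bM_\bu\bA|\le C\lambda^2|\bA|$.

By \eqref{eq:MK} the eigenvalues $m_i$ of $\bM_\bu$ can be ordered so
that $\big||m_i|-\kappa_i\big|\le C\lambda^2$. Thus
$|m_i+m_j|\ge\mu-C\lambda^2$ for $i\ne j$. In an orthonormal eigenbasis
of $\bM_\bu$ the entries of $\bA\bM_\bu+\bM_\bu\bA$ are
$(m_i+m_j)A_{ij}$. We conclude that $\mu|\bA|\le C\lambda^2|\bA|$. If
$C_0>C$, then $\bA=\bo$ and $\bR=\bI$, and \eqref{eq:z} shows that
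$\bv=\bu$.
\end{proof}

\section{Two Examples}\label{sec:ex}

\subsection{$\BMO$ Cannot be Replaced by $L^p$}

We adapt John's idea of twisting an annulus through a full turn (see
\cite{PS97}). Let $\Om$ be the unit disk, $\sD=\partial\Om$,
$\bd(\bx)=\bx$, and $\Lambda=0$. The density
\[
W(\bF):=|\bF\T\bF-\bI|^2\big(|\bF|^2-3\big)^2
+\frac{(\det\bF-1)^2}{\det\bF}
\]
satisfies Hypothesis~\ref{hyp:W} and \eqref{eq:natural}. By Korn's
inequality the identity is a stable equilibrium.

For $\rho\in(0,1)$ define, in complex notation,
\[
\bv_\rho(re^{i\theta}):=re^{i(\theta+\log(\rho/r))}
\quad\text{if }e^{-2\pi}\rho<r<\rho,
\]
and $\bv_\rho(\bx):=\bx$ elsewhere. This mapping is bi-Lipschitz. In the
annulus its gradient is, up to rotations, a simple shear of amount one,
so $|\grad\bv_\rho|^2=3$ and $\det\grad\bv_\rho=1$ there. Hence
$W(\grad\bv_\rho)=0$ a.e.\ and, since zero is the minimum of $W$,
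$\bS(\grad\bv_\rho)=\bo$ a.e.

Each $\bv_\rho$ is therefore an equilibrium in $\Def_2(\Om)$ with the
same energy as the identity. Yet $\|\bC_{\bv_\rho}-\bI\|_p\to0$ as
$\rho\to0$ for every $p<\infty$. Both parts of Theorem~\ref{thm:main}
thus fail if $\|\cdot\|_*$ is replaced by $\|\cdot\|_p$, whether or not
the body is compressible.

\subsection{The Traction Problem for an Incompressible Body}

Let $\Om$ be the unit disk, $\sD=\varnothing$, $W(\bF)=\frac12|\bF|^2$,
and $\ell(\bz)=\int_\Om\dv\bz\dd\bx$, which is a unit normal tension. The
identity is an equilibrium with pressure zero, and it is $1$-stable
because $a(\bw,\bw)=\|\grad\bw\|_2^2$. The half-turn $\bv(\bx)=-\bx$ has
the same strain and satisfies \eqref{eq:EE} with $q=2$, since
$\cof(-\bI)=-\bI$. The additional condition in
Theorem~\ref{thm:main}(A) therefore cannot be omitted.

\begin{thebibliography}{99}

\bibitem{CMW82} Chillingworth, D. R. J., Marsden, J. E., Wan, Y. H.:
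Symmetry and bifurcation in three-dimensional elasticity, Part I.
Arch. Ration. Mech. Anal. \textbf{80}, 295--331 (1982)

\bibitem{CM04} Ciarlet, P. G., Mardare, C.:
Continuity of a deformation in $H^1$ as a function of its Cauchy-Green
tensor in $L^1$. J. Nonlinear Sci. \textbf{14}, 415--427 (2004)

\bibitem{CM15} Ciarlet, P. G., Mardare, C.:
Nonlinear Korn inequalities.
J. Math. Pures Appl. \textbf{104}, 1119--1134 (2015)

\bibitem{CS06} Conti, S., Schweizer, B.:
Rigidity and gamma convergence for solid-solid phase transitions with
SO(2) invariance. Commun. Pure Appl. Math. \textbf{59}, 830--868 (2006)

\bibitem{DRS10} Diening, L., R\r{u}\v zi\v cka, M., Schumacher, K.:
A decomposition technique for John domains.
Ann. Acad. Sci. Fenn. Math. \textbf{35}, 87--114 (2010)

\bibitem{EPT26} Engl, D., Plucinsky, P., Tobasco, I.:
Variational derivation of the Flamant solution for a nonlinear elastic
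wedge. arXiv:2605.17485 (2026)

\bibitem{FG95} Fonseca, I., Gangbo, W.:
Degree Theory in Analysis and Applications.
Oxford University Press, New York (1995)

\bibitem{FJM02} Friesecke, G., James, R. D., M\"uller, S.:
A theorem on geometric rigidity and the derivation of nonlinear plate
theory from three-dimensional elasticity.
Commun. Pure Appl. Math. \textbf{55}, 1461--1506 (2002)

\bibitem{Ga11} Galdi, G. P.:
An Introduction to the Mathematical Theory of the Navier-Stokes
Equations. Second edition. Springer, New York (2011)

\bibitem{Jo72} John, F.:
Uniqueness of non-linear elastic equilibrium for prescribed boundary
displacements and sufficiently small strains.
Commun. Pure Appl. Math. \textbf{25}, 617--634 (1972)

\bibitem{LN26} Li, S., Newell, I.:
A geometric rigidity estimate for codimension-1 immersions into spheres.
arXiv:2609.37665 (2026)

\bibitem{Lo13} Lorent, A.:
On functions whose symmetric part of gradient agree and a generalization
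of Reshetnyak's compactness theorem.
Calc. Var. Partial Differential Equations \textbf{48}, 625--665 (2013)

\bibitem{Lo16} Lorent, A.:
Rigidity of pairs of quasiregular mappings whose symmetric part of
gradient are close. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire
\textbf{33}, 23--65 (2016). arXiv:1312.0339

\bibitem{MV88} Martio, O., V\"ais\"al\"a, J.:
Elliptic equations and maps of bounded length distortion.
Math. Ann. \textbf{282}, 423--443 (1988)

\bibitem{NP14} Neff, P., Pompe, W.:
Counterexamples in the theory of coerciveness for linear elliptic systems
related to generalizations of Korn's second inequality.
Z. Angew. Math. Mech. \textbf{94}, 784--790 (2014)

\bibitem{NR24} Neukamm, S., Richter, K.:
Linearization and homogenization of nonlinear elasticity close to
stress-free joints. arXiv:2406.04831 (2024)

\bibitem{Po03} Pompe, W.:
Korn's first inequality with variable coefficients and its
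generalization. Comment. Math. Univ. Carolin. \textbf{44}, 57--70 (2003)

\bibitem{PS97} Post, K. D. E., Sivaloganathan, J.:
On homotopy conditions and the existence of multiple equilibria in finite
elasticity. Proc. Roy. Soc. Edinburgh Sect. A \textbf{127}, 595--614
(1997)

\bibitem{Ri93} Rickman, S.: Quasiregular Mappings.
Springer, Berlin (1993)

\bibitem{SS19} Spector, D. E., Spector, S. J.:
Uniqueness of equilibrium with sufficiently small strains in finite
elasticity. Arch. Ration. Mech. Anal. \textbf{233}, 409--449 (2019).
arXiv:1804.06971

\bibitem{SS21} Spector, D. E., Spector, S. J.:
BMO and elasticity: Korn's inequality; local uniqueness in tension.
J. Elast. \textbf{143}, 85--109 (2021). arXiv:2004.02368

\bibitem{St79} Str\"omberg, J.-O.:
Bounded mean oscillation with Orlicz norms and duality of Hardy spaces.
Indiana Univ. Math. J. \textbf{28}, 511--544 (1979)

\bibitem{Va66} V\"ais\"al\"a, J.:
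Discrete open mappings on manifolds.
Ann. Acad. Sci. Fenn. Ser. A I \textbf{392} (1966)

\end{thebibliography}
\end{document}
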